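# A direct proof of Kida's theorem on inner amenable groups with no stable action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kida showed that certain HNN extensions of Kazhdan groups are inner amenable and ICC but have no stable action. We give a short elementary proof. From a stable action we write down one unitary representation that contradicts the definition of property (T).

## 1. Introduction

All groups are countable, and null sets are ignored. A group $G$ is *ICC* if every conjugacy class other than $\{1\}$ is infinite. It is *inner amenable* if there are non-negative unit vectors $f_n\in\ell^1(G)$ such that, for every $g\in G$,
$$f_n(g)\to0\qquad\text{and}\qquad \sum_{h\in G}|f_n(g^{-1}hg)-f_n(h)|\to0 .$$
It has *property (T)* if every unitary representation with almost invariant unit vectors has a non-zero invariant vector.

Let $\mathcal R_0$ be the ergodic hyperfinite equivalence relation of type $\mathrm{II}_1$, realized as eventual equality on $\{0,1\}^{\mathbb N}$ with the fair coin measure. A probability-measure-preserving (p.m.p.) action on a standard probability space is *stable* if its orbit relation $\mathcal R$ is isomorphic to $\mathcal R\times\mathcal R_0$. Isomorphisms are taken to preserve the measure, which is automatic for ergodic p.m.p. relations.

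Jones and Schmidt [JS, Problem 4.2] asked whether every inner amenable group has an ergodic, free, p.m.p. and stable action. Kida gave ICC counterexamples.

**Theorem** (Kida [K1, Theorem 1.1]). *Let $E$ be a group with property (T) and a central element $a$ of infinite order. Let $p,q$ be non-zero integers with $|p|\ne|q|$. Then*
$$\Gamma=\langle E,\ t\mid ta^pt^{-1}=a^q\rangle$$
*is inner amenable and ICC, and has no ergodic, free, p.m.p. and stable action.*

### Previous proofs

Kida obtains ICC and inner amenability from criteria of Stalder [S]. His proof of non-stability uses normal subrelations, Adams' argument on the boundary of the Bass–Serre tree, amenability of a boundary action, and a cocycle theorem for Kazhdan groups.

The simplest earlier proof I know is due to Deprez and Vaes. Call a subgroup $E\le G$ *relatively ICC* if $\{hgh^{-1}:h\in E\}$ is infinite for every $g\in G\setminus E$. They show that a relatively ICC subgroup with relative property (T) rules out stability [DV, Proposition 3.1]. Their argument takes place in the von Neumann algebra $M=L^\infty(X)\rtimes G$ and has four steps.

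1. By [JS, Theorem 3.4], stability gives central sequences of unitaries $u_n\in M$ and projections $p_n\in L^\infty(X)$ that do not asymptotically commute.
2. Property (T) is used to approximate $u_n$ by its conditional expectation onto $L(E)'\cap M$.
3. Property (T) is used again to approximate $p_n$ by its conditional expectation onto $L^\infty(X)^E$.
4. These two algebras commute by the relative ICC property. Hence $\|u_np_n-p_nu_n\|_2\to0$, a contradiction.

Steps 2 and 3 need almost invariant vectors to be *close* to $E$-invariant ones. This is a standard consequence of property (T) for $E$, and a theorem of Jolissaint [J] for relative property (T). Deprez and Vaes also prove that $\Gamma$ is not McDuff [DV, Theorem 2.1], a further result that is not treated here.

### What is new

The new contribution is a proof of the Deprez–Vaes criterion in which nothing is approximated by an invariant object. Both approximation steps and the commutator estimate disappear, and so do the operator algebras. They are replaced by the map
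$$\theta(g,x)=(g,gx)\qquad\text{on } G\times X .$$
Every $E$-invariant $L^2$-function is exactly fixed by $\theta$. Stability, on the other hand, gives almost invariant unit vectors that are exactly orthogonal to all $\theta$-fixed functions. So property (T) is used for this contradiction only once, and only through its definition. The same holds for relative property (T), so Jolissaint's theorem is not needed even for the general criterion.

No theorem on orbit equivalence is quoted, and ergodicity is not used. Beyond basic measure theory, the proof of the Theorem uses two textbook facts: Britton's lemma, and the fact that an infinite amenable group does not have property (T).

Several ingredients are borrowed. The relative ICC hypothesis comes from [DV], and the coordinate flips are the standard central sequence of [JS]. The conjugation representation on $L^2(G\times X)$ appears in [K2, §2.1] and, as $L^2(M)$, in [DV]. The formula for $\theta$ is the familiar twist of a crossed $G$-set; I know of no earlier use of it for this problem. Section 3 checks directly the cases of Stalder's results that we need.

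## 2. The representation

**Proposition.** *Let $E\le G$ be relatively ICC. If $G$ has a free, p.m.p. and stable action, then $G$ has a unitary representation with almost invariant unit vectors and no non-zero $E$-invariant vector.*

*Proof.* Let $G\curvearrowright(X,\mu)$ be such an action. Give $G\times X$ the product $m$ of counting measure and $\mu$, and put
$$h\cdot(g,x)=(hgh^{-1},hx),\qquad \theta(g,x)=g\cdot(g,x)=(g,gx).$$
The first formula defines a measure-preserving action of $G$. The map $\theta$ is a measure-preserving bijection. It commutes with each $h$, since both composites send $(g,x)$ to $(hgh^{-1},hgx)$. Hence $G$ acts unitarily on
$$\mathcal H=\{\eta\in L^2(G\times X,m):\eta\circ\theta=\eta\}^{\perp}.$$

**There is no non-zero $E$-invariant vector.** Let $\xi\in\mathcal H$ be $E$-invariant. The function $g\mapsto\int_X|\xi(g,x)|^2\,d\mu(x)$ is summable and constant on $E$-conjugacy classes, so it vanishes outside $E$. Thus $\xi$ and $\xi\circ\theta$ both vanish outside $E\times X$. For $g\in E$, invariance under $g$ itself gives $\xi(g,gx)=\xi(g,x)$. So $\xi\circ\theta=\xi$, and $\xi\in\mathcal H$ forces $\xi=0$.

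**There are almost invariant unit vectors.** By stability, we may identify $X$ with a product probability space $Y\times\{0,1\}^{\mathbb N}$ so that the $G$-orbits are the orbits of a product action of
$$\Lambda=L\times\bigoplus_{\mathbb N}\mathbb Z/2 .$$
Here $L\curvearrowright Y$ is a copy of the original action, and the $n$th generator $s_n$ of the direct sum flips the $n$th bit. Each $s_n$ is central in $\Lambda$. Write $x_n$ for the $n$th bit of $x\in X$, and set
$$D_n=\{(g,x):\ x_n=0,\ gx=s_nx\},\qquad \xi_n=1_{D_n}-1_{\theta D_n}.$$
By freeness, exactly one point of $D_n$ lies over each $x$ with $x_n=0$, so $m(D_n)=1/2$. The set $\theta D_n$ lies over $\{x_n=1\}$, so it is disjoint from $D_n$. Hence $\|\xi_n\|=1$. A $\theta$-invariant function has the same integral over $D_n$ as over $\theta D_n$, so $\xi_n\in\mathcal H$.

Fix $h\in G$, and write $hx=\lambda(x)x$ with $\lambda:X\to\Lambda$ measurable. Let $X_n$ be the set of $x$ such that
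$$\lambda(x)\text{ does not change the }n\text{th bit},\qquad\text{and}\qquad\lambda(s_nx)=\lambda(x).$$
Then $\mu(X_n)\to1$. Indeed, for each $x$ the first condition holds for all large $n$. For the second, note that $\Lambda$ is countable. So for any $\varepsilon>0$, the map $\lambda$ agrees outside a set of measure at most $\varepsilon$ with a function of the $Y$-coordinate and finitely many bits. For large $n$, the second condition therefore fails on a set of measure at most $2\varepsilon$.

If $(g,x)\in D_n$ and $x\in X_n$, then $(hx)_n=0$ and
$$(hgh^{-1})(hx)=hs_nx=\lambda(x)s_nx=s_n\lambda(x)x=s_n(hx).$$
That is, $h\cdot(g,x)\in D_n$. Hence $m(hD_n\,\triangle\,D_n)\le2\mu(X\setminus X_n)\to0$. Since $\theta$ preserves $m$ and commutes with $h$,
$$\|h\xi_n-\xi_n\|\le2\,m(hD_n\,\triangle\,D_n)^{1/2}\to0.\qquad\square$$

## 3. Proof of the Theorem

A word $e_0t^{\epsilon_1}e_1\cdots t^{\epsilon_k}e_k$, with $e_i\in E$ and $\epsilon_i=\pm1$, is *reduced* if it has no subword $tet^{-1}$ with $e\in\langle a^p\rangle$ and no subword $t^{-1}et$ with $e\in\langle a^q\rangle$. Every element of $\Gamma$ is represented by a reduced word. Britton's lemma [LS, Chapter IV, §2] says that $E$ embeds in $\Gamma$, and that a reduced word with $k\ge1$ does not represent an element of $E$.

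We claim that
$$\text{if } g\in\Gamma\setminus E \text{ commutes with } h\in E,\text{ then } h\in\langle a\rangle. \tag{$*$}$$
Write $g$ as a reduced word as above, so $k\ge1$, and let $h\in E\setminus\langle a\rangle$. Since $a$ is central in $E$, we have $e_khe_k^{-1}\notin\langle a\rangle$. Hence
$$ghg^{-1}=e_0t^{\epsilon_1}\cdots t^{\epsilon_k}\,(e_khe_k^{-1})\,t^{-\epsilon_k}\cdots t^{-\epsilon_1}e_0^{-1}$$
is reduced. It is therefore not in $E$, and in particular differs from $h$. This proves $(*)$.

**No stable action.** The group $E$ is infinite and has property (T), so it is not amenable [BHV, Theorem 1.1.6]. Thus $\langle a\rangle$ has infinite index in $E$, and $(*)$ shows that $E$ is relatively ICC in $\Gamma$. If $\Gamma$ had a free, p.m.p. and stable action, the representation given by the Proposition, restricted to $E$, would contradict property (T).

**ICC.** Suppose that $g\in\Gamma$ has a finite conjugacy class. Then $g\in E$, because $E$ is relatively ICC. Also $g$ commutes with $t^k$ for some $k\ge1$. Since $t^k\notin E$, $(*)$ gives $g=a^r$ for some $r\in\mathbb Z$. Then
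$$a^{rp^k}=t^ka^{rp^k}t^{-k}=a^{rq^k}.$$
As $a$ has infinite order and $|p|\ne|q|$, we get $r=0$.

**Inner amenability.** The set $F_n=\{a^{p^{n-j}q^j}:1\le j\le n\}$ has $n$ elements, since $|p|\neq|q|$. It is centralized by $E$, and conjugation by $t$ sends its $j$th element to its $(j+1)$st for $j<n$. So the unit vectors $f_n=\frac1n1_{F_n}\in\ell^1(\Gamma)$ are fixed under conjugation by $E$, and are moved by at most $2/n$ under conjugation by $t$. Since $E$ and $t$ generate $\Gamma$, the triangle inequality shows that the $f_n$ are asymptotically invariant under every conjugation. Finally, $0\le f_n\le1/n$. $\square$
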